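# How fast can differential response become negative?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Negative differential response has been traced to the frenetic term of the nonequilibrium response formula, and to caging. We show that this mechanism obeys a universal speed limit. For overdamped systems with any number of interacting particles, we find the optimal lower bound on the Laplace-transformed mobility in terms of the velocity and the entropy production. Under a field $E$, that mobility can be negative only at rates below about $0.113\,D_0(\beta E)^2$, where $D_0$ is the free diffusion constant. A comb of cages approaches this limit. We also obtain a universal waiting time and a universal cutoff frequency for negative response. Both extend to Markov jump processes, where the largest escape rate sets the time scale.

## I. Introduction

Near equilibrium the Green–Kubo formula makes the mobility a variance, so a stronger push gives a larger current. Farther away the current may drop, as it does when the field holds particles in traps [2,3]. Baerts, Basu, Maes and Safaverdi [1] placed such examples in one framework. The response is the sum of a positive entropic term and a frenetic term, which correlates the current with the change in dynamical activity [4]. It becomes negative when caging lets the second term win. Many models have since been studied along these lines [5,6].

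That framework explains a negative response once it is found. It does not say how much the frenetic term can achieve, or how quickly. Later work bounds the size of static responses [7] and of finite-frequency responses [8,9]. The Harada–Sasa equality [10] fixes the frequency-integrated violation of the fluctuation–dissipation relation, and Gu [11] bounds such violations at each frequency, with system-dependent kinetic prefactors. To our knowledge, none of these gives a condition on the *sign* of the mobility that is independent of the medium.

We derive such conditions here. For a Brownian particle driven by a field $E$ through any medium, the only time scale that enters is
$$\tau_E=\frac1{D_0(\beta E)^2},$$
the time needed to drift freely over the length $k_BT/E$. We prove three things.

- The response to a perturbation growing as $e^{zt}$ is positive for $z\tau_E>0.113\ldots$, and this constant is optimal. It follows from an optimal bound valid at every $z>0$.
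- The response to a step in the field is positive for $t<\tau_E/9$.
- The dissipative ac response is positive at all frequencies $\omega\ge12/\tau_E$.

The media that approach the first bound are made of cages. The caging picture of [1] thus becomes an extremal statement: no other overdamped mechanism is faster.

We use the local mean velocity as in [12], the Cauchy–Schwarz step behind short-time uncertainty relations [13], and nonlinear test functions in the manner of Caccioppoli and Moser [14]. Combs as models of field-induced trapping go back to [2].

Section II sets up the response and states the results. Section III proves them for Brownian transport and builds the extremal cage. Section IV treats jump processes. Remarks and a summary follow, and the appendices hold the remaining details.

## II. Response and its limits

### A. Setting

Let $q$ collect the coordinates of all particles, in a connected periodic domain of any dimension, possibly with smooth reflecting walls. The dynamics is
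$$dq=[f(q)+Eu]\,dt+\sqrt2\,dB. \tag{1}$$
The smooth periodic force $f$ contains the interactions and any other driving. The unit vector $u$ selects the driven coordinate, with displacement $X_t=u\cdot(q_t-q_0)$. We set $k_BT=D_0=1$. To restore units, replace $E$ by $\beta E$ and $t$ by $D_0t$.

We also allow finite networks of narrow channels, the limit of thin tubes [15]. There $q$ runs along the channels, $u=dx/dq$ satisfies $|u|\le1$, and cross-sections are absorbed in the potential. Either kind of system is called a *medium*. It is *field-driven* if $f=-\nabla V$ with $V$ periodic.

Write $\langle\cdot\rangle$ for averages in the stationary density $\rho$. The local mean velocity $\nu=f+Eu-\nabla\log\rho$ satisfies
$$\langle\nu\cdot\nabla\zeta\rangle=0\quad\text{for every function }\zeta. \tag{2}$$
The velocity and the entropy production rate are
$$v=\langle\nu\cdot u\rangle,\qquad \sigma=\langle|\nu|^2\rangle .$$
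We assume $v>0$. In a field-driven medium $\nu-Eu$ is a gradient, so $\sigma=Ev$.

Start in the steady state and raise the field slightly at time zero. The formula of [1,4] gives the response of the displacement as
$$\chi(t)=\tfrac12\langle X_t;X_t\rangle-\langle X_t;\partial_E\mathcal D\rangle , \tag{3}$$
with path covariances on the right and $\mathcal D$ the dynamical activity. The mobility at rate $z$ is
$$\mu(z)=z^2\int_0^\infty e^{-zt}\chi(t)\,dt ,$$
extended by continuity to $\operatorname{Re}z=0$. It is the velocity response to a perturbation proportional to $e^{zt}$. In particular $\mu(0)=dv/dE$, and a negative $\operatorname{Re}\mu(i\omega)$ means that the medium delivers power to an ac probe.

### B. Basic identities

Perturb the field by $\epsilon(t)$ and write the density as $\rho(1+r)$. To first order the probability current changes by $\rho(w+\nu r)$, where $w=\epsilon u-\nabla r$. Hence, for every test function $\zeta$,
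$$\langle\zeta\,\partial_tr\rangle=\langle\nabla\zeta\cdot(w+\nu r)\rangle,\qquad \delta v=\langle u\cdot(w+\nu r)\rangle. \tag{4}$$
For the step response, take $\epsilon=1$ and $r=0$ initially. For $\mu(z)$, take $\epsilon=1$ and replace $\partial_t$ by $z$. The dot product is bilinear.

Put $a=\operatorname{Re}r$ and $W^2=\langle|w|^2\rangle$. Since $\nabla a=u-\operatorname{Re}w$, Eq. (2) gives, for every continuous $G$,
$$\langle G(a)\,\nu\cdot u\rangle=\langle G(a)\,\nu\cdot\operatorname{Re}w\rangle. \tag{5}$$
Taking $G=1$ and using Cauchy–Schwarz,
$$W\ge v/\sqrt\sigma. \tag{6}$$
Next take $\zeta=\bar r$ in (4). The real part of the term with $\nu$ vanishes by (2), which leads to
$$\operatorname{Re}\mu(z)=W^2+\operatorname{Re}z\,\langle|r|^2\rangle+\langle a\,\nu\cdot u\rangle, \tag{7}$$
$$\chi(t)=\int_0^tW^2\,dt'+\tfrac12\langle r_t^2\rangle+\int_0^t\langle r\,\nu\cdot u\rangle\,dt'. \tag{8}$$
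Only the last terms can be negative. They describe probability moving out of the regions that carry the current. We must bound them *relative* to $W^2$, because in a strongly caged system the whole response is tiny.

### C. Results

Let $\varphi$ solve
$$\varphi'(y)=\Big(\sqrt{1+y\varphi}+\sqrt{y\varphi}\Big)^2,\qquad\varphi(0)=0,\qquad y\ge0, \tag{9}$$
and set $A=y\varphi$ and $\Omega=\sqrt{1+A}$. Appendix A shows that $\Omega$ is strictly convex and that $y/\Omega$ has a unique maximizer $y_1$. Define
$$c_1=\frac{y_1^2}{4\Omega(y_1)^2}\approx0.050,\qquad s_1=A'(y_1)\approx6.8,$$
$$\Psi(s)=\begin{cases}\min_{y\ge0}\,[\,1+A(y)-sy\,],& s\le s_1,\\ -c_1s^2,& s\ge s_1.\end{cases}$$
The function $\Psi$ is positive exactly for $s<s_c$, where
$$s_c=\min_{y>0}\,[\,1/y+\varphi(y)\,]\approx2.973 .$$

**Theorem 1.** *For every medium and every $z>0$,*
$$\mu(z)\ \ge\ \frac{v^2}{\sigma}\,\Psi(s),\qquad s=\frac{\sigma}{v\sqrt z}. \tag{10}$$
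*For each $s>0$, the infimum of $\mu(z)\sigma/v^2$ over field-driven media equals $\Psi(s)$.*

In a field-driven medium $s=E/\sqrt z$. Thus $\mu(z)>0$ for $z>E^2/s_c^2\approx0.113E^2$, while at each smaller $z>0$ some medium has $\mu(z)<0$.

**Theorem 2.** *The following hold for every medium.*

*(a) For all $t>0$, $\chi(t)\ge-\frac94\sigma t^2$. If $s=\sigma\sqrt t/v\le\frac23$, then*
$$\chi(t)\ge t\,\frac{v^2}{\sigma}\,(1-3s).$$

*(b) For $\operatorname{Re}z\ge0$ and $z\ne0$, $\operatorname{Re}\mu(z)\ge-\frac72\sigma/|z|$. If $s=\sigma/(v\sqrt{|z|})\le\frac23$, then*
$$\operatorname{Re}\mu(z)\ge\frac{v^2}{\sigma}\Big(1-3s-\tfrac54s^2\Big).$$

In a field-driven medium, therefore, the frenetic term in (3) cannot outweigh the entropic one before $t=1/(9E^2)$. There is also no ac gain for $\omega\ge12E^2$.

## III. Particle transport

### A. The optimal bound

Rescaling lengths and time, we may take $z=1$, so that $\sigma=sv$. Extend $\varphi$ as an odd function, and $A,\Omega$ as even functions. They are evaluated at $r$ below.

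Choose $\zeta=\varphi(r)$ in (4). The term with $\nu$ vanishes by (2), leaving $\langle A\rangle=\langle\varphi'(u-w)\cdot w\rangle$. Therefore
$$\langle u\cdot w\rangle=\big\langle A+(1-\varphi')\,u\cdot w+\varphi'|w|^2\big\rangle .$$
By (9), $\varphi'=(\Omega+\sqrt A)^2$ and $\varphi'-1=2\sqrt A\,(\Omega+\sqrt A)$. Using $|u|\le1$, we can complete the square:
$$\langle u\cdot w\rangle\ge\langle|Y|^2\rangle,\qquad Y=(\Omega+\sqrt A)\,w-\sqrt A\,u=\Omega u-(\Omega+\sqrt A)\nabla r. \tag{11}$$
For any $\kappa\ge0$, the last expression for $Y$ and (2) give
$$\Big\langle\frac{r-\kappa}{\Omega}\,\nu\cdot Y\Big\rangle=\langle r\,\nu\cdot u\rangle-\kappa v .$$
Set $G_\kappa=\sup_{y\ge0}(y+\kappa)/\Omega(y)$. Then
$$\mu\ \ge\ \langle|Y|^2\rangle+\kappa v-G_\kappa\sqrt{\sigma\langle|Y|^2\rangle}\ \ge\ \kappa v-\tfrac14G_\kappa^2\sigma. \tag{12}$$

Taking $\kappa=0$ gives $\mu\ge-c_1\sigma$, which is (10) for $s\ge s_1$.

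For $s\le s_1$, let $y\le y_1$ solve $A'(y)=2\Omega\Omega'=s$. Choose
$$\kappa=\frac{\Omega(y)}{\Omega'(y)}-y=\frac{2\Omega(y)^2}{s}-y\ \ge0 .$$
The convex function $\Omega$ lies above its tangent at $y$, so $G_\kappa=1/\Omega'(y)=2\Omega(y)/s$. Substitution in (12) gives
$$\mu\ge\frac vs\,[\Omega(y)^2-sy]=\frac{v^2}{\sigma}\Psi(s).$$
This proves (10).

### B. Reference example: the fastest cage

Equality in (12) requires $Y=0$ wherever no current flows. We use this condition to design a comb. Its backbone runs along the field and carries teeth at spacing $\ell$. Each tooth is a dead end pointing along the field. We keep $z=1$ and leave $\rho$ unnormalized, which does not affect $\mu\sigma/v^2$.

*The tooth.* With $u=1$, the condition $Y=0$ reads
$$w=w_*(|r|),\qquad w_*=\frac{\sqrt A}{\Omega+\sqrt A}<\frac12 .$$
Fix $y_0>0$ and a small $\delta>0$. Starting from $r=-y_0$ and $F=1$, solve
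$$\frac{dr}{dx}=1-w,\qquad \frac{dF}{dx}=-\frac{rF}{w},\qquad w=\max\{w_*(|r|),\delta\}, \tag{13}$$
until $r=\delta$. Give the tooth the density $\rho=F/w$, which is stationary with $\nu=0$ in the potential $V=Ex-\log\rho$. Then (13) is the response equation (4), and $F=\rho w$ is the induced flux.

Close the tooth with a transverse pocket ($u=0$) of unit length and uniform density. At distance $\xi$ into the pocket, $r=\delta\cosh(1-\xi)/\cosh1$. Choose the density so that the pocket absorbs the flux arriving from the tooth. The pocket contributes nothing to $\mu$, and the tooth contributes $\int F\,dx$.

The ratio $|r|/w$ is bounded uniformly in $\delta$, so the solution of (13) converges as $\delta\to0$. Along the limiting solution, with $y=-r$,
$$\frac{d}{dx}\big[F\varphi(y)\big]=F\Big[\frac A{w_*}-\varphi'(1-w_*)\Big]=F(\sqrt A-\Omega)(\Omega+\sqrt A)=-F .$$
Hence $\int F\,dx\to\varphi(y_0)$.

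*The backbone.* Give it uniform density, mass $M$ per period, and drift $\nu_0$. Between teeth, $r''-\nu_0r'=r$, with $r=-y_0$ at both ends. Let $-\bar y$ be the mean of $r$ there. As $\ell\to0$, $\bar y\to y_0$.

Conservation of flux at the junction requires $M\bar y=F(0)=1$, which fixes $M$. The backbone contributes $M(1-\nu_0\bar y)$ to $\mu$, $M\nu_0$ to $v$, and $M\nu_0^2$ to $\sigma$. Consequently
$$\frac{\mu\sigma}{v^2}=1-\nu_0\bar y+\bar y\int F\,dx\ \longrightarrow\ 1+A(y_0)-\nu_0y_0\qquad(\ell,\delta\to0). \tag{14}$$
With a flat potential on the backbone, $\nu_0=E=s$. Minimizing over $y_0$ proves optimality for $s\le s_1$, a range that includes the threshold $s_c$. Appendix B treats $s>s_1$. At the threshold, the optimal tooth is about $2k_BT/E$ deep.

### C. The waiting time

For Theorem 2 we split $r$ into a bounded part and a remainder, at a scale $L$ to be chosen. Define
$$g(r)=\frac{r^2}{L^2+r^2},\qquad h(r)=rg(r),\qquad \Phi(r)=\int_0^rh .$$
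Then $h'=g(3-2g)$, and
$$|r-h|\le\frac L2,\qquad g\le h'\le3g,\qquad g^2\le\frac{rh}{L^2},\qquad h^2\le rh\le4\Phi,\qquad h^2\le\frac94\Phi. \tag{15}$$
The last two bounds follow by integrating $(rh)'\le4h$ and $h'\le9/8$. Applying (5) with $G(a)=a-h(a)$ gives
$$|\langle a\,\nu\cdot u\rangle|\le\sqrt\sigma\,\Big(\tfrac12LW+\langle h(a)^2\rangle^{1/2}\Big). \tag{16}$$

For the step response, take $\zeta=h(r)$ in (4). By (2) and (15),
$$\frac d{dt}\langle\Phi\rangle=\big\langle h'\,(u\cdot w-|w|^2)\big\rangle\le\frac6L\,W\langle\Phi\rangle^{1/2}.$$
Let $I=\int_0^tW\,dt'$. Up to time $t$ we then have $\langle\Phi\rangle^{1/2}\le3I/L$, and so $\langle h^2\rangle^{1/2}\le9I/(2L)$. Insert this in (16), choose $L=3\sqrt t$, and use (8):
$$\chi(t)\ge\frac{I^2}{t}-3I\sqrt{\sigma t}.$$
The minimum over $I$ is $-\frac94\sigma t^2$. By (6), $I\ge tv/\sqrt\sigma$, and for $s\le2/3$ the right side is increasing on that range. This proves Theorem 2(a).

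### D. The cutoff frequency

On the imaginary axis the term $\operatorname{Re}z\,\langle|r|^2\rangle$ in (7) vanishes, and $r$ can be large through resonance with the steady flow. We show that such a resonance costs dissipation.

Write $r=Re^{i\vartheta}$, and from now on evaluate $g$ and $h$ at $R$. Define real vectors by
$$e^{-i\vartheta}\nabla r=p_1+ip_2,\qquad e^{-i\vartheta}w=w_1+iw_2 .$$
Then $p_1=\nabla R=u\cos\vartheta-w_1$ and $p_2=-u\sin\vartheta-w_2$. For a test function $\zeta=e^{-i\vartheta}H(R)$, Eqs. (2) and (4) give
$$z\langle RH\rangle=\Big\langle\Big(H'p_1-i\frac HRp_2\Big)\cdot(w_1+iw_2)\Big\rangle-i\langle H\,p_2\cdot\nu\rangle. \tag{17}$$
Put $Z^2=\langle Rh\rangle$.

First take $H=Rh^2$, for which $H'=(7-4g)h^2$. The real part of (17) gives
$$\langle H'p_1\cdot w_1+h^2p_2\cdot w_2\rangle\ge0 .$$
Pointwise, $p_1\cdot w_1\le\frac14\cos^2\vartheta$ and $p_2\cdot w_2\le\frac12(\sin^2\vartheta-|p_2|^2)$. Since $h^2=gRh$ and $g(7-4g)\le49/16$, it follows that
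$$\langle h^2|p_2|^2\rangle\le\tfrac12\langle(7-4g)h^2\rangle\le\tfrac{25}{16}Z^2. \tag{18}$$

Next take $H=h$. The first integrand in (17) equals
$$(h'\cos\vartheta+ig\sin\vartheta)\,u\cdot(w_1+iw_2)-\big(h'|w_1|^2+g|w_2|^2\big)-i(h'-g)\,w_1\cdot w_2 .$$
Multiply (17) by $\bar z/|z|$ and take the real part. The middle term can be dropped because $\operatorname{Re}z\ge0$. Using (15), (18) and $0\le h'-g\le\frac12$, we obtain
$$|z|Z^2\le\Big(\frac54\sqrt\sigma+\frac{3W}L\Big)Z+\frac{W^2}4 ,$$
and therefore
$$Z\le\frac{5\sqrt\sigma}{4|z|}+\frac{3W}{L|z|}+\frac W{2\sqrt{|z|}} .$$

In (16) we have $\langle h(a)^2\rangle\le Z^2$. Choose $L=\sqrt{6/|z|}$ and note that $\sqrt6+\frac12<3$. Equation (7) becomes
$$\operatorname{Re}\mu(z)\ge W^2-3W\sqrt{\frac\sigma{|z|}}-\frac{5\sigma}{4|z|}. \tag{19}$$
Minimizing over all $W$ gives the first claim of Theorem 2(b). Minimizing over the range (6) gives the second.

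## IV. Jump processes

Consider a finite irreducible Markov jump process in the parameterization of [1],
$$k(x,y)=\psi(x,y)\,e^{[S(x,y)+E\,d(x,y)]/2}.$$
Here $S$ and $d$ are antisymmetric, and the symmetric reactivities $\psi$ do not depend on $E$. The current $X_t$ sums $d$ over the jumps. It may measure displacement, or heat delivered to a cold bath, with $E$ the difference of inverse temperatures. If detailed balance holds at $E=0$, then again $\sigma=Ev$.

The role of $D_0$ is played by the maximal activity
$$\mathcal A=\max|d|^2\cdot\max_x\sum_yk(x,y).$$

**Theorem 3.** *There is a universal constant $C$ such that, for $t>0$ and for $z\neq0$ with $\operatorname{Re}z\ge0$,*
$$\chi(t)\ge-C\mathcal A\sigma t^2,\qquad \operatorname{Re}\mu(z)\ge-\frac{C\mathcal A\sigma}{|z|}.$$
*Moreover, $\chi(t)>0$ if $1/t\ge C\mathcal A\sigma^2/v^2$, and $\operatorname{Re}\mu(z)>0$ if $|z|\ge C\mathcal A\sigma^2/v^2$. For $\operatorname{Re}z>0$ one has the explicit bound*
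$$\operatorname{Re}\mu(z)\ge\frac{v^2}\sigma-\frac{\mathcal A\sigma}{8\operatorname{Re}z}. \tag{20}$$

The proof is in Appendix C. No constant depends on the number of states or on the stationary probabilities. The theorem applies to the discrete hooks and the lattice Lorentz gas of [1], for every lattice size and obstacle configuration.

## V. Additional remarks

1. **Instabilities.** Let the current of a large sample feed back on the field through a passive load, $\delta E=-\mathcal Z(z)\,\delta v$, with $\operatorname{Re}\mathcal Z\ge0$ for $\operatorname{Re}z>0$. A growing mode requires $\mu=-1/\mathcal Z$, hence $\operatorname{Re}\mu\le0$. Every such mode of a field-driven medium has $|z|<12E^2$. If it does not oscillate, then $z\le E^2/s_c^2$.

2. **The effective walker.** The reference walk of [1], with a field-dependent escape rate, has the same mobility at all $z$, and that mobility can be negative. So the assumption on $\psi$ in Theorem 3 cannot be dropped. Theorems 1 and 2 also show that, in the negative regime, this walk cannot describe the response of an overdamped medium on times much shorter than $\tau_E$.

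3. **Inferring dissipation.** A negative response at a real rate $z$ implies $\sigma\ge z|\mu(z)|/c_1\approx20\,z|\mu(z)|$, with optimal constant. Gain at frequency $\omega$ implies $\sigma\ge\frac27\,\omega|\operatorname{Re}\mu(i\omega)|$. Neither bound requires a measurement of fluctuations.

4. **Sharpness of Theorem 2.** A comb with $\mu(z)<0$ has $\chi(t)<0$ at some time. By the minimum principle it also has $\operatorname{Re}\mu(i\omega)<0$ at some $\omega>0$. Rescaling that comb shows that the laws $t\sim E^{-2}$ and $\omega\sim E^2$ are optimal. We have not optimized the constants in Theorems 2 and 3.

5. **Scope.** Optimality in Theorem 1 is proved with channel networks. Inertial dynamics, including the tube simulated in [1], is not covered. The lower bounds diverge as $z\to0$, so they do not restrict the static slope $dv/dE$.

## VI. Summary and general discussion

The frenetic contribution can reverse the sign of a response, but it needs time. It must shift probability out of the regions that carry the current, and the response equation limits how fast this can happen. The resulting bound involves only the velocity, the dissipation and the free diffusion constant, however complicated the medium. Its optimal form is the function $\Psi$. At the onset of negative response, the best medium is a backbone lined with cages about $2k_BT/E$ deep.

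## Appendix A: The function $\varphi$

On $\varphi\ge y\ge0$, the right side of (9) is locally Lipschitz in $\varphi$. It lies between $1+4y\varphi$ and $4+4y\varphi$. So there is a unique global solution, which is convex and grows faster than any power.

To see that $\Omega$ is strictly convex, write
$$2\Omega'=\frac\varphi\Omega+y\,\Omega\Big(1+\frac{\sqrt A}\Omega\Big)^2 .$$
The second term increases with $y$. The derivative of the first is
$$\Omega^{-3}\big[\varphi'+\tfrac12\varphi\,(y\varphi'-\varphi)\big]>0 .$$
Thus $\Omega-y\Omega'$ decreases strictly, from $1$ to $-\infty$. Its zero is $y_1$, and it is nonnegative for $y\le y_1$, as used in Section III A.

The function $A=\Omega^2-1$ is strictly convex with $A'(0)=0$. Also $s_1=2\Omega(y_1)^2/y_1$, so the two branches of $\Psi$ agree at $s_1$, and $s_c\le s_1/2$.

The quoted decimals come from summing the Taylor series
$$\varphi=y+y^2+y^3+\tfrac{15}{16}y^4+\tfrac{13}{16}y^5+\tfrac{83}{128}y^6+\tfrac{61}{128}y^7+\cdots .$$
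The minimum defining $s_c$ lies at $y\approx0.51$, and $y_1\approx0.68$. The proofs use only the exact definitions.

## Appendix B: Optimality for $s>s_1$

Take $z=1$ and $E=s>s_1$, and fix $\ell$ and $\delta$. Form one period of the medium from $n_+$ comb cells with $y_0=y_1$ running along the field, followed by $n_-$ mirror-image cells running against it. Join the two lanes by two transverse segments of unit length, with the same backbone density.

Choose the backbone potential so that the drift along the whole circuit is $\nu_0$. This potential is periodic precisely when
$$E\ell\,(n_+-n_-)=\nu_0\,[\ell(n_++n_-)+2].$$
Let $n=n_++n_-\to\infty$ with $(n_+-n_-)/n\to s_1/E$. Then $\nu_0\to s_1$.

As a trial response, use the solution of Section III B in the forward cells and its negative in the mirrored cells. Interpolate linearly on the two connectors. The trial function satisfies (4) except on the connectors and at their endpoints.

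For the norm $\|\zeta\|^2=\int\rho\,(\zeta^2+\zeta'^2)$, the residual is therefore a linear functional bounded uniformly in $n$. Testing the equation for the error with the error itself removes the term with $\nu$, by (2). Hence the error has bounded norm. By Cauchy–Schwarz it changes the unnormalized $\mu$ by $O(\sqrt n)$, whereas $\sigma$ is of order $n$.

Mirrored cells contribute to $\mu$ and $\sigma$ exactly as forward cells do. Letting $n\to\infty$ and then $\ell,\delta\to0$, Eq. (14) gives
$$\frac\mu\sigma\to\frac{1+A(y_1)-s_1y_1}{s_1^2}=-c_1 .$$
Since $\sigma=sv$, this means $\mu\sigma/v^2\to-c_1s^2$, which completes the proof of Theorem 1.

## Appendix C: Proof of Theorem 3

Rescale $d$ so that $\mathcal A=1$. Let $\pi$ be the stationary law and $f_{xy}=\pi_xk(x,y)$. Orient each edge $e=(x,y)$ arbitrarily and put
$$m_e=\frac{f_{xy}+f_{yx}}2,\qquad\nu_e=\frac{f_{xy}-f_{yx}}{m_e},\qquad u_e=d(x,y).$$
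For a function on states, write $\nabla\zeta=\zeta_y-\zeta_x$ and $\hat\zeta=(\zeta_x+\zeta_y)/2$. For $F\ge0$, let $F^*$ be the larger of its two endpoint values. Brackets denote the edge sum $[\,\cdot\,]=\sum_em_e(\cdot)$.

Stationarity and the logarithmic-mean inequality give
$$[\nu\nabla\zeta]=0,\qquad[\nu u]=v,\qquad[\nu^2]\le\sigma,\qquad|\nu|\le2 .$$
The sum of $m_e$ over edges at $x$ is $\pi_x$ times the escape rate, so
$$[u^2F^*]\le\langle F\rangle,\qquad [u^2\hat F]\le\tfrac12\langle F\rangle. \tag{21}$$

With $w=u-\nabla r$, the linearized master equation reads
$$\langle\zeta\,\partial_tr\rangle=[\nabla\zeta\,(w+\nu\hat r)],\qquad\delta v=[u\,(w+\nu\hat r)]. \tag{22}$$
Equations (6)–(8) follow as before, with $W^2=[|w|^2]$ and with $[\nu u\hat a]$ in place of $\langle a\,\nu\cdot u\rangle$. By (21),
$$|[\nu u\hat a]|\le\sqrt{\sigma\langle a^2\rangle/2}.$$
Completing the square in (7) proves (20).

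**Splitting.** Let $\tilde G_e$ be the mean of $a-h(a)$ over the interval between $a_x$ and $a_y$. Then $\tilde G\,\nabla a$ is a gradient, so $[\nu u\tilde G]=[\nu\tilde G\operatorname{Re}w]$. Also $|\tilde G|\le L/2$ and $|\hat a-\tilde G|\le h^*$, with $h$ evaluated at $R=|r|$. With $Z^2=\langle Rh\rangle$, we get
$$|[\nu u\hat a]|\le\sqrt\sigma\,(\tfrac12LW+Z). \tag{23}$$
The test function $\zeta=\bar r\,g(R)$ satisfies $|\nabla\zeta|\le3g^*|\nabla r|\le3g^*(|u|+|w|)$. By (15) and (21),
$$[\,|\nabla\zeta|\,|w|\,]\le3WZ/L+3W^2. \tag{24}$$

**Step response.** Here $r$ is real and $\zeta=h(r)$. Let $\Gamma(r)=\int_0^ry\,h'(y)\,dy$. Since $h$ is increasing,
$$|\hat r\,\nabla\zeta-\nabla\Gamma|\le\tfrac12|\nabla\zeta||\nabla r|.$$
Using $[\nu\nabla\Gamma]=0$, $|\nabla\zeta|\le2h^*$ and $|\nu|\le2$, we find
$$|[\nu\hat r\,\nabla\zeta]|\le\sqrt\sigma\,Z+[\,|\nabla\zeta|\,|w|\,].$$
Equations (22) and (24) then give
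$$\frac d{dt}\langle\Phi\rangle\le\sqrt\sigma\,Z+6WZ/L+6W^2 .$$
Set $L=\sqrt t$ and $N^2=\int_0^tW^2dt'$. Integrating and using $Z^2\le4\langle\Phi\rangle$ shows that $Z\le4t\sqrt\sigma+29N$ throughout $[0,t]$. By (8) and (23),
$$\chi(t)\ge N^2-30Nt\sqrt\sigma-4\sigma t^2,\qquad N^2\ge tv^2/\sigma .$$
Both claims about $\chi$ follow.

**Frequency response.** We first need the analogue of (18). Identify $\mathbb C$ with $\mathbb R^2$, and let $\Theta$ be the radial function with gradient $D\Theta(r)=rh(R)^2$. The eigenvalues of its Hessian lie between $h^2$ and $7h^2$. Define
$$B_{xy}=\Theta(r_x)-\Theta(r_y)-D\Theta(r_y)\cdot(r_x-r_y).$$
Test (22) with $\bar rh^2$, take the real part, and use the stationarity of the fluxes $f_{xy}$. This gives
$$0\le\operatorname{Re}z\,\langle R^2h^2\rangle=[u\,\nabla(ah^2)]-\sum_{x,y}f_{xy}B_{xy}. \tag{25}$$

Consider the segment joining $r_x$ and $r_y$. On the quarter of it nearest the endpoint of larger modulus, $R\ge R^*/2$ and hence $h\ge h^*/8$. Taylor's formula gives
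$$B_{xy}\ge2^{-11}(h^*)^2|\nabla r|^2 .$$
Also $|\nabla(ah^2)|\le7(h^*)^2|\nabla r|$. Equations (21) and (25), with Cauchy–Schwarz, now yield
$$[(h^*)^2|\nabla r|^2]\le C_1^2Z^2$$
for a universal constant $C_1$.

Finally test (22) with $\zeta=\bar rg(R)$. The product rule gives $[\nu\hat r\,\nabla\zeta]=-[\nu\hat\zeta\,\nabla r]$, and $|\hat\zeta|\le h^*$. Together with (24),
$$|z|Z^2\le C_1\sqrt\sigma\,Z+3WZ/L+3W^2 .$$
Choose $L=|z|^{-1/2}$, solve for $Z$, and substitute in (23) and (7):
$$\operatorname{Re}\mu(z)\ge W^2-6W\sqrt{\frac\sigma{|z|}}-\frac{C_1\sigma}{|z|}.$$
With $W\ge v/\sqrt\sigma$, this proves the remaining claims.
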